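\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\newcommand\oK{\overline{K}}
\newcommand\tors{{\rm tors}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
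\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\dv}{div}

\title{Anti-affine automorphism groups\\ of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Brion, an anti-affine group acting faithfully on an
$n$-dimensional variety in characteristic $0$ has dimension at most
$\max(n,2n-4)$. We classify the normal varieties which attain this
bound, for every $n$ and with no completeness or quasi-projectivity
assumption, and we determine when two complete ones are isomorphic.
All of them are quasi-projective unless $n=4$. We also extend the
bound to holomorphic actions on compact K\"ahler manifolds, and show
that the optimal bound for arbitrary complex manifolds is
$\max(n,2n-2)$.
\end{abstract}

\section{Introduction}
\label{sec:int}

The ground field $k$ is algebraically closed of characteristic $0$,
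and varieties are separated and integral. An algebraic group $G$ is
\emph{anti-affine} if $\cO(G)=k$. Such a group is connected and
commutative, and is an extension
\[ 0 \longrightarrow T\times U \longrightarrow G \longrightarrow A
\longrightarrow 0, \]
where $T$ is a torus, $A$ an abelian variety, and $U$ a vector group
with $\dim(U)\le\dim(A)$. If $T$ is trivial and $\dim(U)=\dim(A)$,
then $G$ is the universal vector extension $E(A)$ (see
\cite[Chap.~5]{BSU}).

Let $G$ act faithfully on a variety $X$ of dimension $n\ge1$. Brion
proved in \cite[Thm.~1.4]{Brion13} the optimal inequality
\[ \dim(G)\le\max(n,2n-4). \]
We say that $X$ is \emph{extremal} when equality holds. The
normalization of $X$ is then extremal too, and we only consider normal
extremal varieties.

What are these varieties? In positive characteristic, the bound is $n$
and they are the semiabelic varieties \cite[Prop.~3.1]{Brion13}. In
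characteristic $0$, their full description is left open in
\cite{Brion13}. Proposition 3.2 there shows that a
\emph{quasi-projective} one is a bundle over an abelian variety, whose
fiber is an equivariant embedding of $T\times U$ or some birationally
ruled surface. It remains to find the fibers which occur, to decide
when two bundles are isomorphic as $G$-varieties, and to treat the
varieties that are not quasi-projective. For the latter, even the
existence of a bundle structure is in question, because of examples of
Raynaud (see \cite[Ex.~2.3.3]{Brion13}). We settle these three points
in Theorem \ref{thm:main}.

We first describe the surfaces involved. As in the theory of Luna and
Vust \cite{LV}, we use invariant valuations. Let $B$ be a nonsingular
projective curve with function field $K$. For $b\in B$, let $K_b$ be
the completion of $K$, and $\oK_b$ its algebraic closure, a field of
Puiseux series with valuation $\ord_b$. A \emph{disc} is a subset
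\[ D=D(a,r):=\{z\in\oK_b \mid \ord_b(z-a)\ge r\}
\qquad (a\in\oK_b,\ r\in\bQ). \]
It defines a divisorial valuation $v_D$ of $K(y)$ by
\begin{equation}\label{eq:val}
v_D\Big(\sum_i c_i(y-a)^i\Big):=\min_i\,(\ord_b(c_i)+ir).
\end{equation}

\begin{definition}\label{def:sys}
Let $U$ be a vector group of dimension at least $2$, and
$\iota:U\to K$ an injective $k$-linear map. A \emph{system of discs}
for $(B,\iota)$ is a family $\Sigma=(\Sigma_b)_{b\in B}$ such that:

(i) $\Sigma_b$ is a nonempty finite set of discs in $\oK_b$, stable
under $\Gal(\oK_b/K_b)$.

(ii) Every disc of $\Sigma_b$ is stable under translation by $\iota(U)$.

(iii) $\Sigma_b=\{D(0,0)\}$ for all but finitely many $b$.

\noindent
The system is \emph{conical} if there is a nonconstant $P\in K[y]$
such that, for all $b$, each root of $P$ in $\oK_b$ lies in a disc of
$\Sigma_b$, and each disc of $\Sigma_b$ is the smallest member of
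$\Sigma_b$ containing some root of $P$.
\end{definition}

We let $w\in U$ act on $K(y)$ by $y\mapsto y+\iota(w)$. A curve on a
surface over $B$ is \emph{vertical} if it lies in a fiber, and
\emph{horizontal} otherwise.

\begin{proposition}\label{prop:ruled}
{\rm (i)} For every system of discs $\Sigma$, there is a unique normal
projective surface $R_\Sigma$ over $B$, with function field $K(y)$,
whose vertical curves correspond to the $v_D$, where $b\in B$ and
$D\in\Sigma_b$. The group $U$ acts on $R_\Sigma$.

{\rm (ii)} The section $\sigma:=(y=\infty)$ is the exceptional locus
of a birational morphism from $R_\Sigma$ onto a normal variety
$R^c_\Sigma$ if and only if $\Sigma$ is conical. Then $R^c_\Sigma$ is
a projective $U$-surface.

{\rm (iii)} Every complete normal $U$-surface whose function field is
$K(y)$, with the above action, is some $R_\Sigma$ or $R^c_\Sigma$.
\end{proposition}

Next, assume that $\dim(U)=2$. For each line in $U$, choose linear
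coordinates $(x,y)$ such that $y$ vanishes on that line. Take
$K=k(x)$ and $b=\infty$, so that $\ord_b(x)=-1$. We call
\emph{admissible} the valuation $-\deg$ of $k(U)$, and all the
valuations
\[ v_{D(a,r)}, \quad\text{where } \ord_b(a)>-1
\text{ and } -1<r\le0. \]
Those of the form $v_{D(0,0)}=-\deg_x$ are called \emph{linear}.

\begin{proposition}\label{prop:plane}
Assume that $\dim(U)=2$. A set $\cV$ of divisorial valuations of
$k(U)$ is the set of boundary curves of a complete normal equivariant
embedding $S_\cV$ of $U$ if and only if $\cV$ is finite and nonempty,
consists of admissible valuations, and is not reduced to one linear
valuation. The embedding $S_\cV$ is then unique and projective.
\end{proposition}

Both propositions are proved in Section \ref{sec:surf}. The
description of normal models of $\bP^1$ over a discrete valuation ring
by finite sets of valuations is known (see \cite{Ruth,OW}), and
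Proposition \ref{prop:ruled} (i) is a global, equivariant form of it.
Compactifications of $\bG_a^2$ were studied by Hassett and Tschinkel
\cite{HT}, and the normal ones of Picard number $1$ were classified by
Mondal \cite{Mondal}.

Now let $G=E(A)$, where $\dim(A)\ge2$, and let $\Sigma$ be a system of
discs for some $(B,\iota)$. Consider a continuous homomorphism
\[ \rho:\Gal(\oK/K)\longrightarrow G_{\tors} \]
to the discrete group of torsion points. Its image $F$ is finite, and
is the Galois group of an extension $K_\rho/K$. So $U\times F$ acts on
the normalization $S$ of $R_\Sigma$ in $K_\rho(y)$. We put
\[ X(B,\iota,\rho,\Sigma):=G\times^{U\times F}S. \]
If $\Sigma$ is conical, we define $X^c(B,\iota,\rho,\Sigma)$ in the
same way from $R^c_\Sigma$.

In our main result, $N$ denotes the cocharacter lattice of $T$, and
$Y_\Delta$ the toric variety with fan $\Delta$.

\begin{theorem}\label{thm:main}
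Let $G$ be an anti-affine group. The normal extremal $G$-varieties of
dimension $n$ are exactly the nonempty $G$-stable open subsets of the
following complete varieties.

\smallskip\noindent
When $\dim(G)=n\le4$:

{\rm (i)} $G\times^TY_\Delta$, where $U=0$ and $\Delta$ is a complete
fan in $N_\bQ$.

{\rm (ii)} $G\times^{T\times U}Y_\Delta$, where $U=\bG_a$ and $\Delta$
is a complete fan in $N_\bQ\times\bQ$ which has the ray
$\bQ_{\ge0}(0,1)$ and all its other rays in $N_\bQ\times\bQ_{\le0}$.
Here $T\times U$ acts by translations on the chart $T\times\bA^1$ of
the first ray.

{\rm (iii)} $G\times^US_\cV$, where $G=E(A)$, $\dim(A)=2$, and $\cV$
is as in Proposition \ref{prop:plane}.

\smallskip\noindent
When $G=E(A)$ and $\dim(A)=n-2\ge2$:

{\rm (iv)} $X(B,\iota,\rho,\Sigma)$, for arbitrary
$B,\iota,\rho,\Sigma$.

{\rm (v)} $X^c(B,\iota,\rho,\Sigma)$, where $\Sigma$ is conical.

\smallskip\noindent
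The five classes are disjoint. In {\rm (i)--(iii)}, the complete
$G$-variety determines $\Delta$ or $\cV$. In {\rm (iv)} and {\rm (v)},
the isomorphism classes are given by Proposition \ref{prop:iso}. If
$n\neq4$, every normal extremal variety is quasi-projective.
\end{theorem}

The proof occupies Section \ref{sec:main}. Cases (i) and (ii) follow
from results of Brion \cite{Brion10} and of Arzhantsev and Kotenkova
\cite{AK}; our contribution concerns the other cases. Example 3.5.2
describes the complete nonsingular extremal varieties of dimension
$n\ge5$, and Example 3.5.3 shows that quasi-projectivity fails for
$n=4$.

Finally, we ask whether the bound requires the action to be algebraic.
Say that a connected complex Lie group $G$ is \emph{compactly spanned}
if it contains a compact real torus whose Lie algebra spans $\Lie(G)$
over $\bC$. This holds for every complex anti-affine algebraic group,
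and also for every connected complex Lie group without nonconstant
holomorphic functions (Example 4.3.1).

\begin{theorem}\label{thm:hol}
Let a compactly spanned group $G$ act faithfully and holomorphically
on a connected complex manifold $X$ of dimension $n$. Then
\[ \dim(G)\le
\begin{cases}
\max(n,2n-4) & \text{if $X$ is compact K\"ahler},\\
\max(n,2n-2) & \text{in general}.
\end{cases} \]
For every $n$, both bounds are attained with $G$ anti-affine and $X$
compact. If $\dim(G)=2n-2>n$, then every orbit is a compact complex
torus of codimension $1$.
\end{theorem}

This is proved in Section \ref{sec:hol}, independently of the other
results.

\section{Proofs of Propositions \ref{prop:ruled} and \ref{prop:plane}}
\label{sec:surf}

\subsection{Known results on surfaces}
\label{subsec:known}

We will use the following facts, where $U$ is any vector group.

(S1) Consider two normal surfaces, proper over a point or over a
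curve. A birational map between them over that base, which matches
their prime divisors, is an isomorphism. Indeed, no curve of the
normalized graph is contracted by both projections, hence none is
contracted by either, and Zariski's main theorem applies.

(S2) Let $f:Y\to Z$ be proper with $f_*(\cO_Y)=\cO_Z$. Then an action
of a connected algebraic group on $Y$ descends to $Z$ (Blanchard's
lemma, see \cite[Prop.~4.2.1]{BSU}).

(S3) Starting from a nonsingular projective surface, any divisorial
valuation becomes a curve after finitely many blow-ups of its center
\cite[Lem.~2.45]{KM}. If $U$ acts and the valuation is invariant,
these centers are fixed points, so that the action lifts.

(S4) Let $E$ be a union of curves on a nonsingular projective surface.
Assume that its intersection matrix is negative definite, and that
$H^1(Z,\cO_Z)=0$ for all effective divisors $Z$ supported on $E$. Then
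$E$ can be contracted to a normal projective surface
\cite[Thm.~2.3]{Artin}. That surface has rational singularities, and
hence is $\bQ$-factorial \cite[Prop.~17.1]{Lipman}.

(S5) A line bundle with finite base locus on a projective variety has
a globally generated power (Zariski--Fujita, see
\cite[Rem.~2.1.32]{Laz}).

(S6) The map $D\mapsto v_D$ is a bijection from the Galois orbits of
discs in $\oK_b$ to the divisorial valuations of $K(y)$ extending
$\ord_b$ (see \cite{Ruth}; these are the points of type $2$ of the
line in \cite{Berk}).

Translation by $\iota(w)$ takes $v_D$ to $v_{D+\iota(w)}$. If
$D+\iota(w)\neq D$, then the discs $D+\lambda\iota(w)$,
$\lambda\in k$, are pairwise distinct, so they do not lie in one
Galois orbit. Thus \emph{$v_D$ is $U$-invariant if and only if $D$ is
stable under $\iota(U)$}. This amounts to $D$ being stable under the
additive group
\[ L_b:=D(0,\ell_b),\qquad \ell_b:=\min_{w\in U}\ord_b(\iota(w)). \]
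Also, $y=\infty$ is the only $U$-stable closed point of $\bP^1_K$.
So \emph{it gives the only $U$-stable horizontal curve}.

\subsection{Proof of Proposition \ref{prop:ruled}}
\label{subsec:ruled}

(i) Uniqueness follows from (S1). Let $R_0\to B$ be the $\bP^1$-bundle
with fiber coordinate $y/f_b$ near $b$, where $f_b\in\iota(U)$ has
order $\ell_b$. Then $U$ acts on $R_0$, and the fiber at $b$
corresponds to the disc $L_b$. For almost all $b$ we have
$\Sigma_b=\{L_b\}$. By (S3), there is a nonsingular equivariant
blow-up $\pi:R_1\to R_0\to B$ on which all the $v_D$ are curves. The
remaining vertical curves are finite in number and include no whole
fiber, so their intersection matrix is negative definite. For an
effective vertical divisor $Z$, the sheaf $R^1\pi_*(\cO_Z)$ is a
quotient of $R^1\pi_*(\cO_{R_1})=0$. Hence (S4) and (S2) yield
$R_\Sigma$, which is moreover $\bQ$-factorial.

\medskip

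For (ii), we need to know how points specialize. Denote by
$C_D\subset R_\Sigma$ the curve given by $D\in\Sigma_b$. By
properness, each $a\in\bP^1(\oK_b)$ specializes to a closed point
$\spe(a)$ of the fiber at $b$. The next lemma belongs to the reduction
theory of non-archimedean curves (compare \cite[Chap.~4]{Berk}); we
include a direct proof.

\begin{lemma}\label{lem:sp}
Let $a\in\oK_b$. If $a$ lies in no disc of $\Sigma_b$, then
$\spe(a)\in\sigma$. Otherwise $\spe(a)\in C_D\setminus\sigma$, where
$D$ is the smallest disc of $\Sigma_b$ containing $a$.
\end{lemma}

\begin{proof}
Define $v_r$ by \eqref{eq:val} for all real $r$, and put
$v_{+\infty}(f):=\ord_b f(a)$ and $v_{-\infty}(f):=\ord_b f(\infty)$.
Factoring $f\in K(y)^*$ over $\oK_b$, we see that $r\mapsto v_r(f)$ is
a continuous self-map of $[-\infty,+\infty]$. Let $c(r)$ be the center
of $v_r$ on $R_\Sigma$, where $c(+\infty)=\spe(a)$ and
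$c(-\infty)=\spe(\infty)\in\sigma$. This is a closed point unless
$r\in\bQ$ and $D(a,r)\in\Sigma_b$.

Let $W$ be an affine neighborhood of a closed point $p$, and let
$f_1,\ldots,f_m$ be generators of $\cO(W)$ that vanish at $p$. Then
$c(r)=p$ if and only if $v_r(f_i)>0$ for all $i$, which is an open
condition on $r$. So $c$ is constant on any interval where it only
takes closed values. This proves the first assertion. If $D=D(a,r_0)$
is as in the second one, then $c(r)=p:=\spe(a)$ for all $r>r_0$. By
continuity, $v_D\ge0$ on $\cO(W)$ for every affine neighborhood $W$ of
$p$. Thus $p\in C_D$.

It remains to check that $p\notin\sigma$. Approximating the minimal
polynomial of $a$ over $K_b$, we find a nonconstant $Q\in K[y]$ whose
roots all lie in conjugates of $D$. Choose $m\ge1$ and
$\lambda\in K^*$ such that $f:=\lambda Q^m$ satisfies $v_D(f)=0$. Let
$D'$ be any disc such that $f$ is a unit with nonconstant residue for
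$v_{D'}$. Then $D'$ contains a root $a'$ of $Q$, say $D'=D(a',r')$.
The disc $D(a',r_0)$ is conjugate to $D$, and $v_{D(a',r)}(f)$
increases strictly with $r$. So $r'=r_0$ and $v_{D'}=v_D$. An
indeterminacy point of $f:R_\Sigma\dashrightarrow\bP^1$ over $b$ would
give such a valuation centered at a closed point; hence there is none.
Now $f=\infty$ on $\sigma$, while $f(p)\ne\infty$ because
$\ord_b f(a)\ge v_D(f)=0$.
\end{proof}

\noindent
(ii) Assume that $\Sigma$ is conical. Let $Z\subset R_\Sigma$ be the
closure of the zero divisor of $P$ in the generic fiber. Its points
over $b$ are the specializations of the roots of $P$. By Lemma
\ref{lem:sp}, $Z$ misses $\sigma$ and meets every vertical curve.
Since the $v_D$ are invariant, the divisor of $P(y-\iota(w))/P(y)$ is
$w\cdot Z-Z$. For general $w$, the divisors $Z$ and $w\cdot Z$ have no
common component. By (S5), a multiple of $Z$ defines a morphism
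$\psi:R_\Sigma\to R'$ onto a normal projective variety, with
$\psi_*(\cO_{R_\Sigma})=\cO_{R'}$. It contracts $\sigma$ and no
vertical curve, and is equivariant by (S2).

If $R'$ were a curve, then some line in $U$ would act trivially on it,
since $\dim(U)\ge2$. That line would act trivially on $R_\Sigma$,
which is finite over $B\times R'$; this is absurd. So $\psi$ is
birational. Its exceptional curves are horizontal and $U$-stable, so
$\sigma$ is the only one. Thus $R^c_\Sigma=R'$ exists and is
projective.

Conversely, assume that $\sigma$ is contracted to a point $p$ of a
normal variety $R$. We first show that $R$ is projective, by an
argument in the style of Goodman \cite{Goodman}. Let $W$ be an affine
neighborhood of $p$, and $h_1,\ldots,h_m$ generators of $\cO(W)$. Let
$H$ be the smallest effective Weil divisor such that
$H+\dv(h_i)\ge0$ for all $i$. It is supported outside $W$, and hence
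is $\bQ$-Cartier. A Cartier multiple of $H$ has a finite base locus,
which avoids $p$. By (S5) applied on $R_\Sigma$, a further multiple
defines a morphism $\psi:R\to R'$ with connected fibers onto a normal
projective variety. The $h_i$ are quotients of sections of that
multiple, so no curve meeting $W$ is contracted. Thus $\psi$ is
birational, and its exceptional curves $E_j$ are $\bQ$-Cartier. Their
intersection matrix is negative definite, so some Cartier divisor
supported on them has positive degree on every $E_j$. This divisor is
$\psi$-ample, and hence $R$ is projective.

Let now $Z$ be a general hyperplane section of $R$, viewed in
$R_\Sigma$. It is horizontal and meets every vertical curve. It avoids
$\sigma$, and also the finitely many points lying on two vertical
curves. Let $P\in K[y]$ be its equation in the generic fiber. By Lemma
\ref{lem:sp}, every root of $P$ in $\oK_b$ lies in a disc of
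$\Sigma_b$. Given $D\in\Sigma_b$, some root $a$ specializes into
$C_D$. If $D'$ is the smallest disc of $\Sigma_b$ containing $a$, then
$\spe(a)\in C_{D'}$, whence $C_{D'}=C_D$. So $D$ is conjugate to $D'$,
and is the smallest disc containing a conjugate of $a$. Thus $\Sigma$
is conical.

\medskip\noindent
(iii) Let $R$ be such a surface, and $\tilde R$ the normalized graph of
$R\dashrightarrow B$. The connected group $U$ acts on $\tilde R$ and
stabilizes each vertical curve. Moreover, $y$ identifies $\tilde R$
with $B\times\bP^1$ over a dense open subset of $B$. So the vertical
curves define a system of discs $\Sigma$, and $\tilde R=R_\Sigma$ by
(S1). Any curve contracted by $\tilde R\to R$ is horizontal and
$U$-stable, hence equals $\sigma$. We conclude by (ii).

\subsection{Proof of Proposition \ref{prop:plane}}
\label{subsec:plane}

We first show that the invariant divisorial valuations are the
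admissible ones, up to scaling. An invariant valuation $v$ has its
center in the line at infinity of $\bP^2\supset U$. If the center is
that line, then $v=-\deg$. Otherwise it is the point at infinity of a
line $(y=0)$, that is, $v(x)<0$ and $v(y)>v(x)$. By (S6), these are
the valuations $v_{D(a,r)}$ with $\min(\ord_b(a),r)>-1$. Invariance
under the translations of $y$ means that $r\le0$. In that case,
invariance under $x\mapsto x+\lambda$ is automatic. Indeed, this
substitution extends to the isometry
$x^s\mapsto x^s(1+\lambda/x)^s$ of $\oK_b$, which changes $a$ by a
series of order at least $\ord_b(a)+1>0\ge r$.

The conditions on $\cV$ are now seen to be necessary: if $\cV$ were
empty or equal to $\{-\deg_x\}$, then $y$ would be a nonconstant
regular function on $S_\cV$. Uniqueness follows from (S1).

For existence, (S3) gives a nonsingular projective equivariant
embedding $S$ of $U$ whose boundary curves $C_1,\ldots,C_m$ include
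those of $\cV$. We recall three facts from \cite{HT}. The $C_i$ form a
basis of $\Pic(S)$, since $U\cong\bA^2$. Every effective divisor is
linearly equivalent to an effective boundary divisor, by Borel's fixed
point theorem. Finally, $-K_S$ is a positive combination of all the
$C_i$, as $\partial_x\wedge\partial_y$ vanishes exactly on the
boundary.

Choose a boundary divisor $H$ with $H\cdot C_i>0$ if $C_i\in\cV$, and
$H\cdot C_i=0$ otherwise. By the above facts, $H$ is nef and
$K_S\cdot H<0$.

We claim that $H^2>0$. Suppose that $H^2=0$. By Riemann--Roch,
$h^0(S,jH)\ge2$ for large $j$. The space $H^0(S,jH)$ consists of
polynomials and is stable under differentiation, so it contains $1$
and a nonzero linear form $y$. Let $M$ be the polar divisor of $y$.
Then $M$ is nef and $jH-M$ is effective, whence $M\cdot H=0$ and
$M^2=0$. So $y:S\to\bP^1$ is a morphism, and $H$ is numerically
proportional to its fiber $M$ by the Hodge index theorem. Thus $\cV$
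consists of the boundary curves on which $y$ is nonconstant. The only
such curve is given by $-\deg_x$, contrary to our assumption.

By the claim and the Hodge index theorem, the $C_i\notin\cV$ have a
negative definite intersection matrix. Let $Z$ be an effective divisor
supported on them. Since $H^1(S,\cO_S)=0$, the space $H^1(Z,\cO_Z)$
embeds in
\[ H^2(S,\cO_S(-Z))\cong H^0(S,K_S+Z)^*, \]
which vanishes because $(K_S+Z)\cdot H<0$. So (S4) and (S2) yield the
projective embedding $S_\cV$.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

\subsection{Reduction to two cases}
\label{subsec:red}

Let $g,t,u$ be the dimensions of $A,T,U$, and let $X$ be a normal
variety with a faithful $G$-action. All isotropy groups are affine
\cite[Cor.~2.1.9]{BSU}, so all orbits have dimension at least $g$. By
\cite[Thms.~1 and 2]{Brion10}, $X$ is covered by $G$-stable open
subsets, each admitting an equivariant morphism to the quotient of $A$
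by a finite subgroup.

Suppose that such a morphism $X\to G/H_0$ is defined on all of $X$.
Its fiber $Y_0$ at the origin is normal, since $G\times Y_0\to X$ is
an $H_0$-torsor, and $H_0$ permutes the components of $Y_0$
transitively. Let $Y$ be a component and $H$ its stabilizer. The
neutral component $T\times U$ of $H$ is divisible, and we obtain
\begin{equation}\label{eq:bundle}
X\cong G\times^HY,\qquad H=T\times U\times F,
\end{equation}
where $F$ is finite and $H$ acts faithfully on the normal variety $Y$.

The following count is essentially that of \cite[Prop.~3.2]{Brion13}.

\begin{lemma}\label{lem:two}
$X$ is extremal if and only if one of the following holds:

{\rm (a)} $n\le4$ and $X$ has an open orbit, with trivial isotropy
group.

{\rm (b)} $G=E(A)$, $g=n-2\ge2$, and general orbits have codimension $1$.
\end{lemma}

\begin{proof}
Both cases are clearly extremal. For the converse, we may shrink $X$
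so that \eqref{eq:bundle} holds. The diagonalizable group $T\times F$
acts freely on a dense open subset of $Y$. By the Jordan
decomposition, the general isotropy groups are therefore contained in
$U$. Let $e$ be the dimension of the general $U$-orbits, and $c$ the
codimension of the general $G$-orbits. Then $n=g+t+e+c$.

If $e=u$, then $\dim(G)=n-c$, and extremality gives (a). If $e<u$,
then $e\ge1$ by faithfulness. Also $c\ge1$, since the isotropy group
of an open orbit of a commutative group acts trivially. Thus
\[ \dim(G)\le 2g+t=2n-t-2(e+c)\le2n-4. \]
Equality forces $u=g$, $t=0$ and $e=c=1$, which is (b).
\end{proof}

\subsection{With an open orbit}
\label{subsec:open}

In case (a), \cite[Thm.~3]{Brion10} gives
$X\cong G\times^{T\times U}Y$, where $Y$ is a normal equivariant
embedding of $T\times U$. Recall that a normal variety with an action
of a connected linear algebraic group has a normal equivariant
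completion \cite[Thm.~3]{Sumihiro}. As $G\to A$ is Zariski locally
trivial, the bundle associated with a completion of $Y$ is a complete
variety. So we may assume that $Y$ is complete.

If $u=0$, then $Y$ is toric and we get (i).

If $u=1$, then by \cite[Thm.~2]{AK}, $Y$ is toric under a torus
containing $T$, and $U$ is the root subgroup of a Demazure root with
kernel $T$. Recall that a root of a complete fan is a character taking
the value $-1$ on the primitive generator of one ray, and nonnegative
values on the other rays. That generator splits the cocharacter
lattice as $N\times\bZ$, in such a way that the root is $(0,-1)$. This
gives the fans of (ii). Conversely, $(0,-1)$ is a root of any such
fan, so the translations of $T\times\bA^1$ extend to $Y_\Delta$.

If $u\ge2$, then $g=u=2$ and $t=0$, since $u\le g$ and $g+t+u\le4$.
Proposition \ref{prop:plane} now gives (iii).

A $G$-isomorphism between two of these varieties is a translation on
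the open orbit $G$. Composing with an element of $G$, we may assume
that it is the identity there. It then identifies the closures of
$T\times U$, and hence the fans, or the sets $\cV$.

If $Y$ is projective, it has an ample $T\times U$-linearized line
bundle, and hence $G\times^{T\times U}Y$ is projective. This applies
when $n\le3$, since $Y$ is then a complete toric variety of dimension
at most $2$.

\subsection{Without an open orbit}
\label{subsec:noopen}

The varieties in (iv) and (v) are quotients by $F$ of the normal
projective varieties $G\times^US$. So they are normal and projective,
of dimension $g+2$. The $G$-action is faithful, since that of
$U\times F$ on $K_\rho(y)$ is faithful. Thus they satisfy (b).

Conversely, let $X$ satisfy (b). Then $K:=k(X)^G$ is the function
field of a nonsingular projective curve $B$. Denote by
$\pi:X\dashrightarrow B$ the rational quotient.

\begin{lemma}\label{lem:field}
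Assume that $X=G\times^{U\times F}S$ as in \eqref{eq:bundle}. Then
$K':=k(S)^U$ is Galois over $K$ with group $F$. Moreover,
$k(S)=K'(y)$, where $y$ is $F$-invariant and $U$ acts by
$y\mapsto y+\iota(w)$ for an injective linear map $\iota:U\to K$.
\end{lemma}

\begin{proof}
We have $K=(K')^F$. Choose a line $U_1\subset U$. The fields
$K'\subset k(S)^{U_1}$ have transcendence degree $1$, and $K'$ is
algebraically closed in $k(S)$ since $U$ is connected. So they are
equal. By Rosenlicht's cross-section theorem \cite{Rosenlicht}, we
have $k(S)=K'(y)$, where $U_1\cong k$ acts by constant translations of
$y$. For any $h\in U\times F$, the function $h^*(y)-y$ is
$U_1$-invariant, and hence lies in $K'$. So we may replace $y$ with
its average under $F$. Then $\iota(w):=w^*(y)-y$ lies in $K$, and is
linear in $w$. By faithfulness, $\iota$ is injective and $F$ acts
faithfully on $K'$.
\end{proof}

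The next lemma shows that Raynaud's phenomenon does not occur here.

\begin{lemma}\label{lem:fib}
There is an equivariant morphism $X\to A/F_0$ for some finite subgroup
$F_0$ of $A$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many stable open subsets $X_i$ with equivariant
morphisms $\varphi_i:X_i\to A/F_0$; by enlarging $F_0$, we may take it
independent of $i$. The rational map $\varphi_i-\varphi_j$ is
$G$-invariant, so it equals $h_{ij}\circ\pi$ for a morphism
$h_{ij}:B\to A/F_0$. Therefore $\varphi_i$ extends to
$X_i\cup X^\circ$, where $X^\circ$ is the domain of definition of
$\pi$. This proves the lemma when $\pi$ is a morphism. In general, it
suffices to show that $X\setminus X^\circ$ contains at most one orbit.

Let $\tilde X$ be the normalized graph of $\pi$. By the case just
treated, $\tilde X$ has the form \eqref{eq:bundle}. By Lemma
\ref{lem:field} and the last remark of Subsection \ref{subsec:known},
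it has at most one $G$-stable prime divisor which dominates $B$.

On the other hand, $X\setminus X^\circ$ has dimension at most $n-2=g$,
as $X$ is normal. So it is a finite union of closed orbits of
dimension $g$. For each such orbit $O$, the graph of $\pi$ contains
$O\times B$, by Zariski's main theorem. Hence $\tilde X$ contains a
$G$-stable prime divisor mapped onto $O\times B$. So there is at most
one such orbit.
\end{proof}

We may thus write $X=G\times^{U\times F}S$ and apply Lemma
\ref{lem:field}. The normal surface $S$ has a normal $U$-equivariant
completion, which is projective by Proposition \ref{prop:ruled}
applied to the field $K'$. So $S$ is quasi-projective, and the
quotient $S/F$ exists. It is a normal $U$-surface with function field
$K(y)$. By the same argument, $S/F$ is a stable open subset of some
$R_\Sigma$ or $R^c_\Sigma$. Then $S$ is a stable open subset of the
normalization of that surface in $K'(y)$. The extension $K'/K$ defines
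$\rho$, and $X$ is a stable open subset of a variety (iv) or (v). In
particular, $X$ is quasi-projective.

In (iv), the map $\pi$ is a morphism. In (v) it is not, since the
birational morphism
\begin{equation}\label{eq:contr}
X(B,\iota,\rho,\Sigma)\longrightarrow X^c(B,\iota,\rho,\Sigma)
\end{equation}
contracts the curve of $S$ above $\sigma$, which dominates $B$. So the
five classes are disjoint. Note also that the source of
\eqref{eq:contr} is the normalized graph of $\pi$ on the target, as
$R_\Sigma$ is finite over $R^c_\Sigma\times B$.

\subsection{Isomorphisms}
\label{subsec:iso}

If $X$ is complete and extremal, then $G$ is the largest anti-affine
subgroup of $\Aut(X)$, by Brion's bound. So an isomorphism between two
such varieties induces an isomorphism of the groups, and it suffices
to consider $G$-isomorphisms.

A variety (iv) or (v) determines $B$, and also the generic isotropy
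group $I\subset U_K$. The latter is the kernel of the $K$-linear
extension of $\iota$, and determines $\iota$ up to a factor
$f\in K^*$. Replacing $(\iota,\Sigma)$ with $(f\iota,f\Sigma)$ just
rescales $y$. Thus we may fix $(B,\iota)$, and consider isomorphisms
over $B$.

Put $\cG:=G_K/I$. This is an extension of $A_K$ by $\bG_{a,K}$, and
$G(k)\subset\cG(K)$. Let
\[ \Lambda:=\{z\in\cG(\oK)\mid z-\gamma(z)\in G_{\tors}
\text{ for all }\gamma\in\Gal(\oK/K)\}. \]
Each $z\in\Lambda$ has a \emph{polar part} $p_b(z)\in\oK_b/L_b$ at any
$b\in B$, defined as follows. Embed $\oK$ in $\oK_b$, and let $\cO$ be
the valuation ring of $\oK_b$. Since $A$ is complete and $G\to A$ is
locally trivial, $z$ is the image of a sum $h+w$, where $h\in G(\cO)$
and $w\in U(\oK_b)$. We put
\[ p_b(z):=\iota(w)\bmod L_b. \]
This is well defined, because $\iota(U(\cO))=L_b$. It is additive in
$z$, and vanishes on $G(k)$. Hence it does not depend on the embedding
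of $\oK$, and is fixed by $\Gal(\oK_b/K_b)$. It vanishes for almost
all $b$, since $z$ lifts to a rational map from a finite cover of $B$
to $G$.

\begin{proposition}\label{prop:iso}
{\rm (i)} $X(B,\iota,\rho,\Sigma)$ and $X(B,\iota,\rho',\Sigma')$ are
$G$-isomorphic over $B$ if and only if there is $z\in\Lambda$ such
that
\[ \rho'(\gamma)=\rho(\gamma)+z-\gamma(z)\ \text{ for all }\gamma,
\qquad \Sigma'_b=\Sigma_b+p_b(z)\ \text{ for all }b. \]

{\rm (ii)} $X^c(B,\iota,\rho,\Sigma)$ and $X^c(B,\iota,\rho',\Sigma')$
are $G$-isomorphic over $B$ if and only if $\rho'=\rho$ and
$\Sigma'=\Sigma+a$ for some $a\in K$.
\end{proposition}

\begin{proof}
(i) Denote the two varieties by $X$ and $X'$. Let
$x_0\in S(\oK)\subset X(\oK)$ be the point given by the inclusion
$K_\rho\subset\oK$ and by $y=0$. Its isotropy group is $I$, and its
orbit is dense in the geometric generic fiber of $\pi$. Moreover,
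$\gamma(x_0)=\rho(\gamma)\cdot x_0$. Define $x_0'$ likewise. By Galois
descent, the equivariant birational maps $\theta:X\dashrightarrow X'$
over $B$ are given by $\theta(x_0)=z\cdot x'_0$, where $z\in\cG(\oK)$
satisfies
\[ \rho(\gamma)+z=\gamma(z)+\rho'(\gamma). \]
This is the first condition.

Choose a finite Galois extension $K_1=k(B_1)$ of $K$ which contains
$K_\rho$ and $K_{\rho'}$, and over which $z$ lifts to $G$. Let $X_1$,
$X_1'$, $R_1$, $R'_1$ be the normalized pull-backs to $B_1$ of $X$,
$X'$, $R_\Sigma$, $R_{\Sigma'}$. As $X$ and $X'$ are the quotients of
$X_1$ and $X'_1$ by $\Gal(K_1/K)$, the map $\theta$ is an isomorphism
if and only if so is its pull-back $\theta_1$. The normalized
pull-back of $S$ is a disjoint union of copies of $R_1$, permuted
simply transitively by $F$. Hence $X_1=G\times^UR_1$, where $x_0$
corresponds to $y=0$; likewise for $X'_1$.

Let $b_1\in B_1$ lie over $b$. The curves of $R_1$ over $b_1$ are
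still given by the discs of $\Sigma_b$. Write $z$ as the image of
$h+w$, where $h\in G(\cO_{B_1,b_1})$ and $w\in U(K_1)$. Then
$\theta_1$ is the composite of the action of $h$, which is an
automorphism over a neighborhood of $b_1$, with the map induced by
\[ R_1\dashrightarrow R'_1,\qquad y\longmapsto y+\iota(w). \]
By (S1) and (S6), the latter is an isomorphism near $b_1$ if and only
if $\Sigma'_b=\Sigma_b+\iota(w)$. This is the second condition.

(ii) The condition is sufficient, as one sees by translating $y$.
Conversely, an isomorphism $\theta$ lifts to the normalized graphs of
$\pi$, and so is given by some $z$ as in (i). Let $F_0\subset A$ be
the image of $F+F'$, where $F'$ is the image of $\rho'$. Let
$\varphi,\varphi'$ be the natural morphisms from the two varieties to
$A/F_0$. The morphism $\varphi'\circ\theta-\varphi$ is $G$-invariant,
so it equals $\bar z\circ\pi$ for a morphism $\bar z:B\to A/F_0$.
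Evaluating at $x_0$ shows that $\bar z$ is the image of $z$. Since
\eqref{eq:contr} contracts a curve dominating $B$, the morphism
$\bar z$ is constant. Thus $z=h+a$, where $h\in G(k)$ and
$a\in\bG_a(\oK)$. Each $a-\gamma(a)$ has finite order, and hence is
zero. So $a\in K$, $\rho'=\rho$ and $\Sigma'=\Sigma+a$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Examples}
\label{subsec:ex}

\noindent
{\bf 3.5.1}
Assume that each $\Sigma_b$ consists of one disc $D(a_b,r_b)$, with
$a_b\in K_b$ and $r_b\in\bZ$. Then $R_\Sigma$ is a $\bP^1$-bundle, and
$R_\Sigma\setminus\sigma$ is a torsor under the line bundle
$M:=\cO_B(-\sum r_b\,b)$. Also, $\iota(U)\subset H^0(B,M)$. Here
$\Sigma$ is conical if and only if the torsor is trivial, that is, if
some $a\in K$ lies in all the discs. Indeed, given $a$ we take
$P=y-a$, and given $P$ we take for $a$ the mean of its roots. Both
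possibilities occur for $M=\omega_B$, whenever the genus of $B$ is at
least $g$. So $\sigma$ need not be contractible to a point of a
variety, even though $\sigma^2=-\deg(M)<0$.

For $B=\bP^1$, $M=\cO(g-1)$ and $\rho=0$, we recover the variety
$E(A)\times^U\bF_{g-1}$ of \cite[Ex.~3.3.2]{Brion13}. The associated
variety (v) has fiber $\bP(1,1,g-1)$.

\medskip\noindent
{\bf 3.5.2}
Let $G=E(A)$ with $g\ge3$, and let a finite subgroup $F\subset G$ act
faithfully on a nonsingular projective curve $C$. Take an
$F$-linearized line bundle $M$ on $C$, an embedding
$U\subset H^0(C,M)^F$, and an $F$-equivariant $M$-torsor. Let
$S_0\to C$ be the $\bP^1$-bundle which completes this torsor. We claim
that \emph{the complete nonsingular extremal varieties of dimension
$n\ge5$ are exactly those obtained from the varieties
$G\times^{U\times F}S_0$ by successively blowing up closed orbits}.

These varieties are clearly nonsingular and extremal. Conversely,
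consider a variety $G\times^{U\times F}S$ in (iv) or (v) with $S$
nonsingular. Let $C$ be the curve with function field $K_\rho$, and
$S_1\to S$ the minimal resolution of $S\dashrightarrow C$. Denote
again by $\sigma$ the section at infinity of $S_1$. Each singular
fiber of $S_1\to C$ contains a $(-1)$-curve missing $\sigma$. So we
may contract successively all the components of fibers that miss
$\sigma$, and obtain equivariantly a $\bP^1$-bundle $S_0$ as above.
Here $M$ is the conormal bundle of $\sigma$. If $S_1\ne S$, then the
last exceptional curve is horizontal and $U$-stable, so it is
$\sigma$. Then $C=\bP^1$ and $M=\cO(1)$, which contradicts
$h^0(C,M)\ge3$. Hence $S=S_1$. The morphism $S\to S_0$ is a sequence
of blow-ups of $F$-orbits of $U$-fixed points, and the claim follows.

\medskip\noindent
{\bf 3.5.3}
Let $A$ be an elliptic curve. The group $\Pic^o(A)$ has infinite rank
\cite{FJ}. Three independent points in it define an anti-affine
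extension $G$ of $A$ by $T=\bG_m^3$ (see \cite[Sec.~5.3]{BSU}). For a
complete nonprojective toric threefold $Y$, the extremal fourfold
$G\times^TY$ is not quasi-projective.

\section{Proof of Theorem \ref{thm:hol}}
\label{sec:hol}

\subsection{Arbitrary complex manifolds}
\label{subsec:arb}

Let $M\subset G$ be a compact torus whose Lie algebra $\fm$ spans
$\fg:=\Lie(G)$. Then $G$ is commutative, and
$\dim_\bC(\fg)\le\dim_\bR(\fm)$. If there is an open orbit, then its
isotropy group acts trivially on $X$, and hence $\dim(G)=n$. So we
assume from now on that all orbits have dimension at most $n-1$.

Call $x\in X$ \emph{very general} if it avoids a suitable countable
union of proper analytic subsets. A very general point $x$ is fixed by
no nontrivial torsion element of $M$. Hence the closed subgroup $M_x$
is trivial, and
\[ \dim(G)\le\dim_\bR(\fm)\le2\dim(G\cdot x)\le2n-2. \]

Assume that equality holds. Whenever $M_x$ is finite, $M\cdot x$ is
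then open and closed in $G\cdot x$, so $G\cdot x$ is a compact complex
torus of dimension $n-1$. We must show that $M_x$ is always finite.
Fix a Hermitian metric on $X$, and let $J(x)$ be the volume of $M$ for
the pull-back of this metric under the orbit map. The function $J$ is
continuous, and vanishes at the points where $M_x$ is infinite. For
very general $x$, the number $J(x)$ is the volume of a compact complex
hypersurface through $x$. By Lelong's lower bound for the volume of an
analytic set in a ball centered on it (see \cite[Chap.~3]{GH}), these
volumes are locally bounded away from $0$. So $J$ vanishes nowhere.

\subsection{Compact K\"ahler manifolds}
\label{subsec:kah}

Let $L$ be the kernel of the action of $\Aut^o(X)$ on the Albanese
torus of $X$. That action is by translations, so $L$ contains every
element having a fixed point in $X$. By results of Fujiki
\cite{Fujiki} and Lieberman \cite{Lieberman}, $L$ is a linear
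algebraic group acting meromorphically on $X$; in particular, its
isotropy groups are Zariski closed.

The Zariski closure $H$ of $G\cap L$ in $L$ is commutative. So
$H=H_s\times H_u$, where $H_s$ is diagonalizable and $H_u$ is a vector
group. For very general $x$, the algebraic group $(H_s)_x$ has no
torsion, and hence is trivial. By the Jordan decomposition,
$G_x\subset H_x\subset H_u$. Therefore
\[ \fg_x\subset\fn:=\fg\cap\Lie(H_u). \]
If $\fn=0$, then $\dim(G)=\dim(G\cdot x)\le n$. Otherwise we may also
assume that $\fg_x\ne\fn$, by faithfulness. Then
\[ \dim(\fg/\fn)\le\dim(G\cdot x)-1\le n-2. \]
But $\fm\cap\fn=0$, since $H_u$ is closed in $\Aut^o(X)$ and has no
nontrivial compact subgroup. Hence
$\dim(G)\le\dim_\bR(\fm)\le2\dim(\fg/\fn)\le2n-4$.

This bound is attained by the nonsingular projective varieties of
\cite[Sec.~3.3]{Brion13}. The general bound is attained by abelian
varieties if $n\le2$, and by Example 4.3.2 if $n\ge3$.

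\subsection{Examples}
\label{subsec:exhol}

\noindent
{\bf 4.3.1}
Write a connected commutative complex Lie group as $G=\fg/\Gamma$,
where $\Gamma$ is discrete. Then $G$ is compactly spanned if and only
if $\Gamma$ spans $\fg$ over $\bC$. A connected complex Lie group
without nonconstant holomorphic functions is commutative, since its
adjoint representation is trivial. It is compactly spanned, because a
linear form vanishing on $\Gamma$ descends to $G$.

For a complex abelian variety $A$ of dimension $g$, there is an
analytic isomorphism
\[ E(A)\cong H_1(A,\bC)/H_1(A,\bZ)\cong(\bC^*)^{2g} \]
(see \cite{MM}). Any anti-affine group $G$ is an extension of a
quotient of $E(A)$ by $T$. The group $\Gamma$ contains the lattice of
$T$ and maps onto that of $G/T$, so $G$ is compactly spanned as well.

\medskip\noindent
{\bf 4.3.2}
We use families of complex tori of the kind introduced by Blanchard
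\cite{Blanchard}; the basic instance is the twistor space of a torus
of real dimension $4$. Let $g=n-1\ge2$, and equip $V:=\bC^{2g}$ with
the quadratic form $\sum z_i^2$. Let $Q$ be a connected component of
the variety of isotropic subspaces $W\subset V$ of dimension $g$. This
is a projective variety of positive dimension, homogeneous under
${\rm SO}(V)$. As $V$ is an irreducible ${\rm SO}(V)$-module, some
finitely many members of $Q$ have zero intersection. Let $B$ be the
normalization of an irreducible curve in $Q$ through them, and
$(W_b)_{b\in B}$ the resulting family of subspaces.

Since $W_b\cap\bR^{2g}=0$, the complex tori $V/(W_b+\bZ^{2g})$ are the
fibers of a compact complex manifold $X\to B$ of dimension $n$. The
group $V/\bZ^{2g}\cong E(A)$, of dimension $2n-2$, acts on $X$ by
translations. Suppose that $v\in V$ acts trivially. By countability,
there is $\lambda\in\bZ^{2g}$ such that $v-\lambda\in W_b$ for
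infinitely many $b$, and hence for all $b$. So $v=\lambda$, and the
action is faithful.

\begin{thebibliography}{99}

\bibitem{Artin}
M.~Artin, \emph{Some numerical criteria for contractability of curves
on algebraic surfaces}, Amer. J. Math. {\bf 84} (1962), 485--496.

\bibitem{AK}
I.~Arzhantsev, P.~Kotenkova, \emph{Equivariant embeddings of
commutative linear algebraic groups of corank one}, Doc. Math.
{\bf 20} (2015), 1039--1053; arXiv:1501.03270.

\bibitem{Berk}
V.~Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{Blanchard}
A.~Blanchard, \emph{Sur les vari\'et\'es analytiques complexes},
Ann. Sci. \'Ecole Norm. Sup. {\bf 73} (1956), 157--202.

\bibitem{Brion10}
M.~Brion, \emph{Some basic results on actions of nonaffine algebraic
groups}, in: Symmetry and spaces, Progr. Math. {\bf 278},
Birkh\"auser, 2010, 1--20.

\bibitem{Brion13}
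M.~Brion, \emph{On connected automorphism groups of algebraic
varieties}, J. Ramanujan Math. Soc. {\bf 28A} (2013), 41--54;
arXiv:1208.2430.

\bibitem{BSU}
M.~Brion, P.~Samuel, V.~Uma, \emph{Lectures on the structure of
algebraic groups and geometric applications}, Hindustan Book Agency,
2013.

\bibitem{FJ}
G.~Frey, M.~Jarden, \emph{Approximation theory and the rank of abelian
varieties over large algebraic fields}, Proc. London Math. Soc.
{\bf 28} (1974), 112--128.

\bibitem{Fujiki}
A.~Fujiki, \emph{On automorphism groups of compact K\"ahler
manifolds}, Invent. Math. {\bf 44} (1978), 225--258.

\bibitem{Goodman}
J.~E.~Goodman, \emph{Affine open subsets of algebraic varieties and
ample divisors}, Ann. of Math. {\bf 89} (1969), 160--183.

\bibitem{GH}
P.~Griffiths, J.~Harris, \emph{Principles of algebraic geometry},
Wiley, 1978.

\bibitem{HT}
B.~Hassett, Y.~Tschinkel, \emph{Geometry of equivariant
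compactifications of $\bG_a^n$}, Internat. Math. Res. Notices (1999),
no.~22, 1211--1230.

\bibitem{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer,
2004.

\bibitem{Lieberman}
D.~Lieberman, \emph{Compactness of the Chow scheme: applications to
automorphisms and deformations of K\"ahler manifolds}, Lecture Notes
in Math. {\bf 670}, Springer, 1978, 140--186.

\bibitem{Lipman}
J.~Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES
{\bf 36} (1969), 195--279.

\bibitem{LV}
D.~Luna, Th.~Vust, \emph{Plongements d'espaces homog\`enes},
Comment. Math. Helv. {\bf 58} (1983), 186--245.

\bibitem{MM}
B.~Mazur, W.~Messing, \emph{Universal extensions and one dimensional
crystalline cohomology}, Lecture Notes in Math. {\bf 370}, Springer,
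1974.

\bibitem{Mondal}
P.~Mondal, \emph{Normal equivariant compactifications of $\bG_a^2$
with Picard number one}, arXiv:1610.03563.

\bibitem{OW}
A.~Obus, S.~Wewers, \emph{Explicit resolution of weak wild quotient
singularities on arithmetic surfaces}, arXiv:1805.09709.

\bibitem{Rosenlicht}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups},
Amer. J. Math. {\bf 78} (1956), 401--443.

\bibitem{Ruth}
J.~R\"uth, \emph{Models of curves and valuations}, thesis,
Universit\"at Ulm, 2014.

\bibitem{Sumihiro}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ.
{\bf 14} (1974), 1--28.

\end{thebibliography}

\end{document}
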